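# Bounds on ordering in ferromagnets with random anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are obtained for the spontaneous magnetization $m_0$ of classical ferromagnets with random anisotropy of fixed strength and isotropically distributed easy axes. In 2D, $m_0=0$ for any nonzero anisotropy, even at $T=0$. Thus the magnetized energy minima found in recent simulations do not represent the ground state of a large system. For the 3D Heisenberg model, $m_0\le 3/4$ at every anisotropy strength and temperature, and the bound tends to $1/\sqrt3$ for weak anisotropy. If the scalar exchange constants have a suitable random part, which can be arbitrarily weak and decay exponentially with distance, then $m_0=0$ in 3D at all temperatures, including zero. Whether $m_0$ vanishes in 3D for strictly uniform nearest-neighbor exchange remains open.

## I. Introduction

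In amorphous and sintered ferromagnets the easy axis changes randomly from place to place. These materials are usually described by the random-anisotropy (RA) model of Harris, Plischke, and Zuckermann [1]. Larkin [2] and Imry and Ma (IM) [3] argued that weak static randomness destroys long-range order with a continuous symmetry below four dimensions. Domain arguments, perturbation theory, and the renormalization group lead to the same conclusion for the RA model [4–7], but they are not proofs.

Simulations disagree with each other. References [8,9] support the absence of magnetization in the 3D Heisenberg RA model, whereas Ref. [10] found evidence of ferromagnetism for $xy$ spins. Garanin [11], working with up to $10^8$ spins, concluded that the 3D model orders on cooling, with a magnetization that approaches saturation for weak anisotropy. He also concluded that the 2D model has an ordered ground state with $m\simeq0.72$. His explanation is that the RA energy is even in the spin, so that the spins can follow their axes while staying in one hemisphere.

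The rigorous theory of Aizenman and Wehr [12], and its quantum [13] and quantitative [14] versions, do not exclude this possibility. They control the observable to which the randomness couples linearly. For RA this is the quadrupole moment of the spin, which vanishes for a uniform distribution on a hemisphere. In addition, the anisotropy in Refs. [1,11] has a fixed strength, so the random tensors cannot be shifted freely.

This work aims to bound the magnetization itself while keeping the RA term of Ref. [11] unchanged. There are three results:

1. The 2D model has no spontaneous magnetization, including at $T=0$.
2. In the 3D model the magnetization stays well below saturation, however weak the anisotropy.
3. In 3D the magnetization vanishes once the exchange constants are slightly random. The exchange remains isotropic in spin space, so the RA term is still the only one that breaks rotational symmetry.

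The starting point is the simultaneous twist of spins and disorder used by Aizenman and Wehr, which builds on the Mermin–Wagner argument in Pfister's form [15,16]. Lemma 1 adapts their fluctuation argument to axes of fixed length. The new steps are those that lead from the twist to the magnetization.

Section II defines the model and $m_0$. Section III develops the tools shared by the proofs. Section IV proves the three results, and the Conclusion compares them with the simulations.

## II. The model

Unit vectors $\mathbf s_i$ with $n\ge2$ components occupy a periodic square or cubic lattice of $N=L^d$ sites with unit spacing. The Hamiltonian is

$$
\mathcal H=-\frac12\sum_{i\ne j}J_{ij}\,\mathbf s_i\cdot\mathbf s_j-\frac{D_R}{2}\sum_i(\mathbf n_i\cdot\mathbf s_i)^2-H\,\mathbf e\cdot\sum_i\mathbf s_i . \tag{1}
$$

The axes $\mathbf n_i$ are independent and uniform on the unit sphere, $D_R>0$, $H\geq0$, and $\mathbf e$ is a unit vector. In the *uniform-exchange model*, $J_{ij}=J>0$ for nearest neighbors and $J_{ij}=0$ otherwise. This is the RA model of Ref. [11].

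Sections III and IV C allow more general couplings. There the $J_{ij}=J_{ji}$ are independent of each other and of the axes. Their distributions depend only on the shortest periodic displacement $i-j$, and

$$
|J_{ij}|\le\bar J_{i-j},\qquad \hat J\equiv\sum_r\bar J_r|r|^2<\infty . \tag{2}
$$

A sample of the disorder is denoted by $\omega$, the disorder average by $\mathbb E$, the thermal average by $\langle\cdots\rangle$, and the free energy by $F$. At $T=0$, $F=\min\mathcal H$, and $\langle\cdots\rangle$ refers to ground states chosen by any measurable rule, symmetrized over translations. For two Hamiltonians and any $T\ge0$, the variational principle gives

$$
F'\le F+\langle\mathcal H'-\mathcal H\rangle . \tag{3}
$$

By the standard subadditivity argument, $F/N$ converges in mean to a nonrandom concave function $f(H)$. The limit is the same for free and periodic boundaries and does not depend on $\mathbf e$. The spontaneous magnetization is

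$$
m_0=\lim_{H\downarrow0}\frac{f(0)-f(H)}{H}. \tag{4}
$$

By concavity there is a sequence of systems with $L\to\infty$ and $H\to0$ along which

$$
\mathbb E\langle\mathbf e\cdot\mathbf s_i\rangle\to m_0 . \tag{5}
$$

Unless stated otherwise, limits and $o(1)$ refer to this sequence, with all other parameters fixed. Constants $C$ depend only on $n$ and $d$.

The IM argument compares the anisotropy energy $D_R\ell^{d/2}$ of a region of size $\ell$ with its exchange energy $J\ell^{d-2}$. They balance at the correlation radius $R_f\sim(J/D_R)^{2/(4-d)}$. The same comparison appears in Eq. (9) below, without the assumption that the spins follow an averaged axis.

## III. Analytical procedures

### A. Twisting spins and axes together

Let $R=e^\Omega\in SO(n)$, with $\Omega$ antisymmetric and $\|\Omega\|\le\pi$, and let $0\le\chi_i\le1$ be a profile. Obtain the samples $\omega^\pm$ from $\omega$ by the rotations $\mathbf n_i\to e^{\pm\chi_i\Omega}\mathbf n_i$. Both have the same distribution as $\omega$.

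Let $\mathcal H^\pm(s)$ be the energy in the sample $\omega^\pm$ of the twisted configuration $e^{\pm\chi_i\Omega}\mathbf s_i$. Its free energy is $F(\omega^\pm)$. The twist leaves the anisotropy energy unchanged. Since $\|e^{x\Omega}+e^{-x\Omega}-2\|\le\pi^2x^2$, every configuration satisfies

$$
\mathcal H^++\mathcal H^--2\mathcal H\le c\equiv\frac{\pi^2}{2}\sum_{i\neq j}\bar J_{i-j}(\chi_i-\chi_j)^2+\pi^2H\sum_i\chi_i^2 . \tag{6}
$$

Equation (3) then gives

$$
F(\omega^+)+F(\omega^-)-2F(\omega)\le c . \tag{7}
$$

### B. Dependence of the free energy on one axis

Fix an integer $\rho\ge0$. Let $\xi_i$ consist of the axis $\mathbf n_i$ and the couplings $J_{ij}$ with $|j-i|\le\rho$. Define $\Psi(\mathbf n,\mathbf J)$ as the free energy at $\xi_i=(\mathbf n,\mathbf J)$, averaged over all other random variables. This function does not depend on $i$.

**Lemma 1.** *The difference $\Psi(\mathbf n,\mathbf J)-\Psi(\mathbf n',\mathbf J)$ tends to zero, uniformly in $\mathbf n$, $\mathbf n'$, and $\mathbf J$ in the support of its distribution.*

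*Proof.* Let $\psi$ be $\Psi$ minus its average over $\mathbf n$. Take $\chi=1$ on a cube of side $\ell$, decreasing linearly to zero over a further distance $\ell$. Then $c\le C(\hat J\ell^{d-2}+H\ell^d)$. In this cube select $M\ge[\ell/(\rho+1)]^d$ sites at mutual distances greater than $\rho$. Their variables $\xi_i$ are independent.

Average the left side of Eq. (7) over $R$ with the Haar measure, and over the axes at all unselected sites. Call the result $X$. It satisfies $X\le c$ and has zero mean for any fixed couplings. Changing one axis changes $X$ by at most $2D_R$, so the bounded-difference variance inequality gives $\mathbb EX^2\le MD_R^2$. At each selected site,

$$
\mathbb E[X\,|\,\xi_i]=-2\psi(\xi_i).
$$

Put $g=\operatorname{sgn}\psi-\mathbb E\operatorname{sgn}\psi$ and $Y=\sum_ig(\xi_i)$, summed over the selected sites. Since $|g|\le2$, independence gives $\|Y\|_4\le3\sqrt M$, where $\|\cdot\|_p$ is the $L^p$ norm over the disorder. The variable $U=c-X$ is nonnegative, so $\|U\|_1=c$. Hölder's inequality gives

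$$
2M\,\mathbb E|\psi|=\mathbb E[UY]\le\|U\|_1^{1/2}\|U\|_2^{1/2}\|Y\|_4 . \tag{8}
$$

Using $\|U\|_2\le c+D_R\sqrt M$, one obtains

$$
\mathbb E|\psi|\le\frac32D_R\sqrt{\epsilon(1+\epsilon)},\qquad
\epsilon=\frac{c}{D_R\sqrt M}\le C(\rho+1)^{d/2}\,\frac{\hat J\ell^{d-2}+H\ell^d}{D_R\,\ell^{d/2}} . \tag{9}
$$

Take the limit along the sequence (5), and then $\ell\to\infty$. For $d\le3$ this gives $\mathbb E|\psi|\to0$. The functions $\psi$ have a common Lipschitz constant, so they converge uniformly on the compact support of $\xi_i$. ∎

### C. Block magnetization

Let $\mathbf m_B=b^{-d}\sum_{j\in B}\mathbf s_j$ be the magnetization of a cube $B$ of side $b$.

**Lemma 2.** *Along any sequence with $L\to\infty$ and $H\to0$, including $H\equiv0$,*

$$
\limsup_{b\to\infty}\ \limsup\ \mathbb E\langle|\mathbf m_B|\rangle\le m_0 . \tag{10}
$$

*Proof.* Tile the lattice by such cubes, leaving out $o(N)$ sites. Set $\mathcal H'=\mathcal H-\lambda b^d\sum_B|\mathbf m_B|$ with $\lambda>0$. Equation (3) gives

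$$
\mathbb EF'/N\le f(0)-\lambda\,\mathbb E\langle|\mathbf m_B|\rangle+o(1).
$$

For a lower bound, remove the field $H$, the leftover sites, and the bonds between cubes. This changes $F'/N$ by at most $C\hat J/b+o(1)$.

Choose unit vectors $\mathbf e_1,\dots,\mathbf e_K$ such that $|\mathbf m|\le\max_\alpha\mathbf e_\alpha\cdot\mathbf m+\kappa$ whenever $|\mathbf m|\le1$. Each cube then contributes at least

$$
\min_\alpha F_B(\lambda\mathbf e_\alpha)-T\ln K-\lambda\kappa b^d,
$$

where $F_B$ is the free energy of the isolated cube in the indicated field. Each $F_B(\lambda\mathbf e_\alpha)/b^d$ converges in mean to $f(\lambda)$ as $b\to\infty$. The left side of Eq. (10) is therefore at most $[f(0)-f(\lambda)]/\lambda+\kappa$. Let $\kappa,\lambda\to0$. ∎

The total magnetization $\mathbf m=N^{-1}\sum_i\mathbf s_i$ is the average of $\mathbf m_B$ over translations of $B$. Hence

$$
\limsup_{L\to\infty}\mathbb E\langle|\mathbf m|\rangle_{H=0}\le m_0 . \tag{11}
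$$

All bounds on $m_0$ thus apply to the equilibrium value of the quantity measured in Ref. [11].

Now fix a unit vector $\mathbf e'\perp\mathbf e$. Since $(\mathbf e'\cdot\mathbf m_B)^2\le2(|\mathbf m_B|-\mathbf e\cdot\mathbf m_B)$, Eqs. (5) and (10) give

$$
\lim_{b\to\infty}\ \limsup\ \mathbb E\langle(\mathbf e'\cdot\mathbf m_B)^2\rangle=0 . \tag{12}
$$

Consequently,

$$
m_0\le\limsup_{b\to\infty}\ \limsup\ \mathbb E\langle\varphi_B\rangle,\qquad
\varphi_B\equiv|\mathbf e\cdot\mathbf m_B|-|\mathbf e'\cdot\mathbf m_B| . \tag{13}
$$

Like the RA energy, $\varphi_B$ is even under spin reversal. Unlike the single-spin quadrupole moment, it detects a state confined to a hemisphere.

## IV. Analytical results

### A. Ground state of the 2D model

**Theorem 1.** *The 2D uniform-exchange model has $m_0=0$ for all $n\ge2$, $D_R>0$, and $T\ge0$.*

In 2D a block can be rotated at vanishing cost. The main task is to show that at $T=0$ this is incompatible with magnetization. This step must use the anisotropy, because the pure model has a magnetized ground state.

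**The twist.** Let $A$ be a square of side $a$ centered at the origin. Take $\chi_i=1$ for $|i|\le a$, $\chi_i=\ln(a'/|i|)/\ln(a'/a)$ for $a<|i|<a'$, and $\chi_i=0$ beyond. Then $c\le C[J/\ln(a'/a)+Ha'^2]$. Letting $a'$ grow slowly along the sequence makes $c\to0$.

The quantities

$$
\Delta^\pm=F(\omega)+\langle\mathcal H^\pm-\mathcal H\rangle-F(\omega^\pm)
$$

are nonnegative by Eq. (3). Equation (6) gives $\mathbb E(\Delta^++\Delta^-)\le c$, so

$$
\mathbb E\Delta^+\to0 . \tag{14}
$$

For $T>0$, $\Delta^+/T$ is the relative entropy of the twisted Gibbs state with respect to the Gibbs state of $\omega^+$. Pinsker's inequality gives $\mathbb E\langle R\mathbf s_0\rangle-\mathbb E\langle\mathbf s_0\rangle\to0$. Choosing $R\mathbf e=-\mathbf e$ yields $m_0=0$. This is the usual Mermin–Wagner conclusion.

For $T=0$, $\Delta^+$ is the mean excitation energy of the twisted ground state in the sample $\omega^+$. Let $a$ be a multiple of $b$, and let $\Phi$ be the average of $\varphi_B$ over the squares $B$ that tile $A$. The *spread* of a quantity over a set of configurations will mean its maximum minus its minimum. Let $O(t)$ be the spread of $\Phi$ over all configurations with $\mathcal H\le F+t$.

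**Lemma 3.** *One has*

$$
\lim_{t\downarrow0}\ \limsup\ \mathbb E\,O(t)\le Cb^2/a . \tag{15}
$$

*Proof.* **Reduction to a finite problem.** Let $\partial A$ be the set of $4a$ outside neighbors of $A$. Minimize the energy over all spins outside $A\cup\partial A$. Drop the Zeeman energy in $A$, which only increases $t$ by $2Ha^2=o(1)$.

What remains is $\mathcal H_A+W$. Here $\mathcal H_A$ contains the anisotropy in $A$ and the bonds touching $A$. The function $W$ depends on the spins in $\partial A$ and is independent of the axes in $A$. It has a uniformly bounded Lipschitz constant, so up to an additive constant it belongs to a fixed compact set of continuous functions.

For given axes, the spread is upper semicontinuous in $(t,W)$. By compactness and Fatou's lemma, it suffices to prove the following statement. For each fixed $W$ and almost all axes in $A$, any two exact minimizers $s,s'$ of $\mathcal H_A+W$ satisfy $|\Phi(s)-\Phi(s')|\le Cb^2/a$.

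**Equations for two minimizers.** The minimum energy is a Lipschitz function of the axes and hence is differentiable almost everywhere. The energy of each fixed minimizer touches this function from above. At a point of differentiability, all minimizers therefore give the same gradient with respect to the axes. For every $i\in A$ this means that

$$
\mathbf n_i\ \text{is an eigenvector of}\ \ \mathbf s_i\mathbf s_i^T-\mathbf s'_i\mathbf s_i'^{\,T} . \tag{16}
$$

Both minimizers also obey the equilibrium equation

$$
J\sum_{j\sim i}P_i\mathbf s_j=-D_R(\mathbf n_i\cdot\mathbf s_i)P_i\mathbf n_i,\qquad P_i=1-\mathbf s_i\mathbf s_i^T, \tag{17}
$$

where the sum is over the four neighbors of $i$.

Let $i+x$ be the right neighbor of $i$. Given $\mathbf n_i$, $\mathbf s_i$, and the other three neighbors, Eq. (17) fixes $P_i\mathbf s_{i+x}$. This leaves at most two choices for $\mathbf s_{i+x}$. Thus $s$ and $s'$ can be reconstructed column by column, up to finitely many choices, from their values on $\partial A$ and in the first column. These initial data have dimension $10a(n-1)$. The reconstruction of a column uses only the axes in earlier columns.

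**Sites where the minimizers differ.** Call $i\in A$ *exceptional* in either of the following cases.

(i) $\mathbf s_i'\ne\pm\mathbf s_i$. The matrix in Eq. (16) is then nonzero and traceless. Its unit eigenvectors form a set of dimension at most $n-2$.

(ii) At $i$ and its four neighbors $\mathbf s'_j=\sigma_j\mathbf s_j$ with $\sigma_j=\pm1$, and $\sigma_{i+x}=-\sigma_i$. Multiply Eq. (17) for $s'$ by $\sigma_i$ and add Eq. (17) for $s$. The result is

$$
J\sum_{j\sim i,\ \sigma_j=\sigma_i}P_i\mathbf s_j=-D_R(\mathbf n_i\cdot\mathbf s_i)P_i\mathbf n_i . \tag{18}
$$

The left side does not contain $\mathbf s_{i+x}$. The right side is a polynomial in $\mathbf n_i$ that is not constant on the sphere.

In both cases, the spins already reconstructed confine $\mathbf n_i$ to a finite union of algebraic sets of dimension at most $n-2$.

**Counting dimensions.** Fix $S\subset A$. Consider all triples consisting of the axes, $s$, and $s'$ that obey Eqs. (16) and (17) and are exceptional at every site of $S$. They form a semialgebraic set. For a coordinate projection of such a set, the dimension of the set is at most that of the image plus the largest dimension of a fiber. Also, projection cannot increase dimension [17].

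Applying the first fact column by column bounds the dimension of the set of triples by

$$
10a(n-1)+a^2(n-1)-|S| .
$$

The space of axes has dimension $a^2(n-1)$. If $|S|>10a(n-1)$, the corresponding axes therefore have probability zero. Almost surely, every pair of minimizers has at most $10a(n-1)$ exceptional sites. The same holds with rows in place of columns.

Now take a bond in $A$ on whose two ends $s'$ does not equal $s$ up to a common sign. This bond lies within distance two of $\partial A$ or of an exceptional site for one of the two directions. There are thus at most $Ca$ such bonds. On every square $B$ without such a bond, $s'=\pm s$ and $\varphi_B$ is the same for both minimizers. There are $(a/b)^2$ squares and $|\varphi_B|\le1$, which gives Eq. (15). ∎

**Completion of the proof of Theorem 1.** Choose $R\mathbf e=\mathbf e'$ and $R\mathbf e'=-\mathbf e$. The twist then changes $\Phi$ into $-\Phi$. For each $t>0$, Eq. (14) shows that the twisted ground state lies within $t$ of the ground-state energy of $\omega^+$ with probability tending to one. Since $\omega^+$ has the same distribution as $\omega$,

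$$
2\,|\mathbb E\langle\Phi\rangle|\le\mathbb E\,O(t)+o(1).
$$

By translation invariance, $\mathbb E\langle\Phi\rangle=\mathbb E\langle\varphi_B\rangle$. Letting $t\to0$ and then $a\to\infty$ gives $\mathbb E\langle\varphi_B\rangle\to0$ for every $b$. Equation (13) yields $m_0=0$. ∎

### B. $D_R$ dependence in the 3D model

**Theorem 2.** *For the 3D uniform-exchange model, at all $D_R>0$ and $T\ge0$,*

$$
m_0\le\mu_n\equiv\mathbb E\max\left(|\mathbf n_i\cdot\mathbf e|,\frac1{\sqrt2}\right). \tag{19}
$$

*In particular, $\mu_3=3/4$ and $\mu_2=(4+\pi)/(2\sqrt2\,\pi)\simeq0.804$. Moreover,*

$$
m_0^2\le\begin{cases}\dfrac1n+2\left(1-\dfrac1n\right)g_0\dfrac{D_R}{J},&T=0,\\[2ex]\dfrac1n\,e^{D_R/2T},&T>0,\end{cases} \tag{20}
$$

*where $g_0\simeq0.2527$ is the Brillouin-zone average of $[2\sum_\alpha(1-\cos k_\alpha)]^{-1}$.*

*Proof.* Define the nonnegative matrix of unit trace

$$
Q(\mathbf n)=\mathbb E\left[\langle\mathbf s_0\mathbf s_0^T\rangle\,\middle|\,\mathbf n_0=\mathbf n\right].
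$$

Apply Eq. (3) to the replacement of the axis $\mathbf n$ by $\mathbf n'$, and average over the other axes. With $\rho=0$ this gives

$$
\mathbf n'\cdot Q(\mathbf n)\mathbf n'\le\mathbf n\cdot Q(\mathbf n)\mathbf n+\delta,\qquad\delta=\frac{2}{D_R}\left(\max\Psi-\min\Psi\right). \tag{21}
$$

Lemma 1 says that $\delta\to0$. Thus no direction, including that of the magnetization, has a larger mean-square spin component than the local easy axis.

Let $\lambda_1\ge\lambda_2$ be the two largest eigenvalues of $Q(\mathbf n)$. Let $\mathbf v$ be a unit eigenvector for $\lambda_1$, at an angle $\theta$ to $\mathbf n$. Then $Q\le\lambda_2+(\lambda_1-\lambda_2)\mathbf v\mathbf v^T$. Equation (21) with $\mathbf n'=\mathbf v$ gives $(\lambda_1-\lambda_2)\sin^2\theta\le\delta$.

Put $z=\mathbf n\cdot\mathbf e$. Since $\|\mathbf v\mathbf v^T-\mathbf n\mathbf n^T\|=|\sin\theta|$,

$$
\mathbf e\cdot Q\mathbf e\le\lambda_1z^2+\lambda_2(1-z^2)+\sqrt\delta\le\max\left(z^2,\tfrac12\right)+\sqrt\delta . \tag{22}
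$$

The last step uses $\lambda_1\le1-\lambda_2$ and $0\le\lambda_2\le1/2$. The conditional mean of $\mathbf e\cdot\mathbf s_0$ is at most $(\mathbf e\cdot Q\mathbf e)^{1/2}$. Averaging over $\mathbf n$ proves Eq. (19). For $n=3$, $|z|$ is uniform on $[0,1]$, and the average is $1/2+1/4$.

Next, Eq. (21) with $\mathbf n'=\mathbf e$ gives

$$
m_0^2\le\frac1n+\limsup w,\qquad w\equiv\mathbb E\langle(\mathbf n_0\cdot\mathbf s_0)^2\rangle-\frac1n . \tag{23}
$$

For $T>0$, the Gibbs density is at most $e^{D_R/2T}$ times the density with the anisotropy at site 0 removed. The latter does not depend on $\mathbf n_0$. Hence $w+1/n\le e^{D_R/2T}/n$.

For $T=0$, write $\|\nabla s\|^2$ for the sum of $|\mathbf s_i-\mathbf s_j|^2$ over bonds. Comparing the ground state with the collinear state along $\mathbf e$ gives

$$
J\,\mathbb E\langle\|\nabla s\|^2\rangle\le D_RNw . \tag{24}
$$

The matrices $\mathsf K_i=\mathbf n_i\mathbf n_i^T-1/n$ are independent and have zero mean. They satisfy $\mathbb E\operatorname{tr}\mathsf K_i^2=1-1/n$ and

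$$
Nw=\mathbb E\sum_i\langle\operatorname{tr}(\mathsf K_i\mathbf s_i\mathbf s_i^T)\rangle .
$$

Write this sum in Fourier space. The zero mode contributes at most $\sqrt N$. To the other modes apply the Cauchy–Schwarz inequality with the weight $2\sum_\alpha(1-\cos k_\alpha)$, and use

$$
\operatorname{tr}(\mathbf s_i\mathbf s_i^T-\mathbf s_j\mathbf s_j^T)^2\le2|\mathbf s_i-\mathbf s_j|^2 .
$$

Together with Eq. (24), this gives

$$
w\le\left[2\left(1-\frac1n\right)\bigl(g_0+o(1)\bigr)\frac{D_R}{J}\,w\right]^{1/2}+N^{-1/2}.
$$

Solving for $\limsup w$ and inserting it in Eq. (23) completes the proof. ∎

For the Heisenberg ground state, Theorem 2 implies

$$
m_0\le\min\left(\frac34,\ \sqrt{\frac{1+1.02\,D_R/J}{3}}\right). \tag{25}
$$

At any fixed size, the ground-state magnetization tends to one as $D_R\to0$. If the infinite-size limit is taken first, it cannot exceed $1/\sqrt3\simeq0.577$ as $D_R\to0$.

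### C. Absence of ordering in 3D with random exchange

**Theorem 3.** *Let $d=3$, $n\ge2$, and $D_R>0$, and let the independent couplings satisfy Eq. (2). Then $m_0=0$ in each of the following cases:*

*(a) $T>0$, and the distribution of every $J_{ij}$ has infinite support.*

*(b) $T=0$, and every $J_{ij}$ has a bounded probability density whose support contains an interval $[0,\varepsilon_{i-j}]$ with $\varepsilon_{i-j}>0$.*

For an example of (a), take the nearest-neighbor couplings uniform on $[(1-\varepsilon)J,J]$ and all others uniform on $[0,\varepsilon Je^{-|i-j|}]$. For (b), also redraw each nearest-neighbor coupling uniformly from $[0,J]$ with probability $\varepsilon$. All couplings are ferromagnetic, and $\varepsilon>0$ can be arbitrarily small.

The proof uses one spin as a probe of the magnetization of a block. Take a cube $B$ and a site $i\notin B$. Let $G(\mathbf n,t)$ be the mean free energy when

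$$
\mathbf n_i=\mathbf n,\qquad J_{ij}=t/b^3\ \ (j\in B),\qquad J_{ij}=0\ \ (j\notin B).
$$

The exchange field acting on $\mathbf s_i$ is then $t\,\mathbf m_B$. The first claim is that, for every sufficiently small fixed $t>0$,

$$
G(\mathbf e',t)-G(\mathbf e,t)\to0 . \tag{26}
$$

For large $\rho$, $G$ differs from the corresponding value of $\Psi$ by at most $\sum_{|r|>\rho}\bar J_r$. This can be made arbitrarily small. In case (b) the prescribed couplings lie in the support, so Eq. (26) follows from Lemma 1.

In case (a), allow the finitely many couplings $\mathbf J$ to be complex, with $\sum_j|\operatorname{Im}J_{ij}|<T$. Every Boltzmann weight then has a phase between $-1$ and $1$. Thus $\Psi(\mathbf e',\mathbf J)-\Psi(\mathbf e,\mathbf J)$ is analytic in this domain and bounded by $D_R/2+CT$.

By Montel's theorem, every subsequence has a further subsequence with an analytic limit. By Lemma 1, this limit vanishes on a product of infinite compact sets. The identity theorem, applied to one variable at a time, makes it vanish for all real couplings. This proves Eq. (26) in case (a).

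Below, $\mathcal H^{(i)}$ is the Hamiltonian with all terms containing $\mathbf s_i$ removed, and $\langle\cdots\rangle_{(i)}$ is its thermal or ground-state average.

**Positive temperature.** The partition function of one spin in a small field $\mathbf h$ is proportional to

$$
1+\frac{\gamma_0|\mathbf h|^2+\gamma_1(\mathbf n\cdot\mathbf h)^2}{2T^2}+O(|\mathbf h|^4).
$$

Here $\gamma_1$ is the difference between the mean-square spin components along and across the easy axis. It is positive for $D_R>0$. Therefore, uniformly in $L$,

$$
G(\mathbf e',t)-G(\mathbf e,t)=\frac{\gamma_1t^2}{2T}\,\mathbb E\left\langle(\mathbf e\cdot\mathbf m_B)^2-(\mathbf e'\cdot\mathbf m_B)^2\right\rangle_{(i)}+O(t^4+H). \tag{27}
$$

Equation (26), followed by $t\to0$, shows that the average on the right tends to zero.

The true distribution of the spins other than $\mathbf s_i$ has a density between $\Gamma^{-1}$ and $\Gamma$ with respect to the Gibbs state of $\mathcal H^{(i)}$, where $\Gamma=\exp(2\sum_r\bar J_r/T)$. Hence

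$$
m_0^2\le\Gamma^2\limsup\mathbb E\langle(\mathbf e'\cdot\mathbf m_B)^2\rangle .
$$

Since $\Gamma$ does not depend on $b$, Eq. (12) gives $m_0=0$.

**Zero temperature.** Here one must show that a weak probe does not change the block it measures. Fix $B$ and $0<\kappa<1$.

For $\eta>0$, choose $\rho_\eta$ with $\sum_{|r|>\rho_\eta}\bar J_r\le\eta/2$. Call a site *$\eta$-loose* if the absolute values of its couplings within distance $\rho_\eta$ add up to at most $\eta/2$. Its total coupling is then at most $\eta$. This event has positive probability, and such events are independent for sites more than $\rho_\eta$ apart.

*Step 1: low-lying states agree on the block.* Choose a finite set $S$, disjoint from $B$, with the following property. With probability at least $1-\kappa$, for each $\mathbf u\in\{\mathbf e,\mathbf e'\}$ it contains a $\kappa^2D_R$-loose site $l$ with $|\mathbf n_l-\mathbf u|\le\kappa$.

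Take $i\notin S\cup B$ and $t,H\le\kappa^2D_R$. Consider all configurations with $\mathcal H^{(i)}\le\min\mathcal H^{(i)}+t$. Comparison with the configuration in which $\mathbf s_l$ is replaced by $\mathbf n_l$ gives $1-(\mathbf n_l\cdot\mathbf s_l)^2\le10\kappa^2$. Thus $\mathbf s_l$ is within $6\kappa$ of $\pm\mathbf u$. The spread of $|\mathbf u\cdot\mathbf m_B|$ is therefore at most $12\kappa$ plus the spread of $\mathbf s_l\cdot\mathbf m_B$.

To bound the latter, regard $E(y)=\min\mathcal H^{(i)}$ as a function of one coupling $y=J_{lj}$, with $l\in S$ and $j\in B$. This function is concave, and $|E'|\le1$. Use two of the low-lying configurations as trial states at $y\pm\tau$. The spread of $\mathbf s_l\cdot\mathbf s_j$ is then at most

$$
\frac{2t+2E(y)-E(y+\tau)-E(y-\tau)}{\tau}.
$$

The integral of $2E(y)-E(y+\tau)-E(y-\tau)$ over all $y$ is at most $2\tau^2$. Let $\nu$ bound the densities of these finitely many couplings. With $\tau=\sqrt{t/\nu}$, the mean spread is at most $4\sqrt{\nu t}$.

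Let $O_i(t)$ be the sum of the spreads of $|\mathbf e\cdot\mathbf m_B|$ and $|\mathbf e'\cdot\mathbf m_B|$. The preceding estimates give

$$
\mathbb E\,O_i(t)\le26\kappa+8|S|\sqrt{\nu t}\le27\kappa\qquad(t\le t_0), \tag{28}
$$

where $t_0>0$ does not depend on $i$ or $L$.

*Step 2: the probe.* The minimum energy of one spin in a field $\mathbf h$ differs from $-D_R/2-|\mathbf n\cdot\mathbf h|$ by at most $|\mathbf h|^2/(2D_R)$. Hence

$$
G(\mathbf n,t)=-\frac{D_R}{2}+\mathbb E\min_s\left[\mathcal H^{(i)}-t\,|\mathbf n\cdot\mathbf m_B|\right]+O\!\left(\frac{t^2}{D_R}+H\right).
$$

A minimizer in this formula lies within $t$ of the minimum of $\mathcal H^{(i)}$. By Eq. (28),

$$
G(\mathbf e',t)-G(\mathbf e,t)\ge t\left[\mathbb E\langle\varphi_B\rangle_{(i)}-27\kappa\right]-O\!\left(\frac{t^2}{D_R}+H\right).
$$

Using Eq. (26) and then letting $t\to0$, one obtains for each fixed $i$

$$
\limsup\mathbb E\langle\varphi_B\rangle_{(i)}\le27\kappa . \tag{29}
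$$

*Step 3: return to the full system.* Let $\mathcal E_i$ be the event that site $i$ is $(t_0/2)$-loose. It has a probability $p>0$ and is independent of $\mathcal H^{(i)}$. On this event, every ground state of the full system lies within $t_0$ of the minimum of $\mathcal H^{(i)}$. Equations (28) and (29) give

$$
\limsup\mathbb E\left[\langle\varphi_B\rangle\,\middle|\,\mathcal E_i\right]\le54\kappa .
$$

Choose $K$ sites outside $S\cup B$ whose events $\mathcal E_i$ are independent. The fraction of these events that occur has mean $p$ and variance at most $p/K$. Since $|\varphi_B|\le1$, averaging the last inequality over these sites gives

$$
\limsup\mathbb E\langle\varphi_B\rangle\le54\kappa+(pK)^{-1/2}.
$$

Let $K\to\infty$ and then $\kappa\to0$. Equation (13) yields $m_0=0$. ∎

## V. Conclusion

For the 2D RA model of Ref. [11], the question of ordering is settled. The ground-state magnetization tends to zero with increasing size at every $D_R>0$. States with $m\simeq0.72$ may be long-lived local minima, or ground states of samples of limited size, but they are not ground states in the large-size limit.

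For the 3D Heisenberg model of Ref. [11], the equilibrium magnetization cannot exceed $3/4$, and the bound tends to $1/\sqrt3$ for weak anisotropy. The approach to saturation seen numerically at small $D_R/J$ therefore cannot persist in equilibrium in an infinite system.

With arbitrarily weak exchange randomness of the kind specified in Theorem 3, the 3D magnetization vanishes at all temperatures. The inversion symmetry of the RA energy thus does not produce a ferromagnetic phase that is stable against small isotropic changes of the exchange.

These results do not prove $m_0=0$ for strictly uniform nearest-neighbor exchange in 3D. The proof of Theorem 1 needs a twist of vanishing cost, and that of Theorem 3 needs random couplings at all distances. The theorems also do not determine the sizes at which the limiting behavior sets in. They leave room for spin-glass freezing, power-law correlations, and singularities of the heat capacity.
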